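\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Quantum projective planes with a commutator relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artin-Schelter regular algebras, twisted tensor products, point schemes}
\subjclass[2020]{16S37, 16S38}

\begin{document}

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic different from $2$. Conner and Goetz determined the types of the Artin-Schelter regular graded twisted tensor products of $\K[x,y]$ and $\K[z]$. We give a short proof of their theorem that needs no classification of twisting maps. We also show that a quantum $\PP^2$ is such a product exactly when two linearly independent elements of degree $1$ commute.
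\end{abstract}

\maketitle

\section{Introduction}

The twisted tensor product of \v{C}ap, Schichl and Van\v{z}ura \cite{Cap} is a noncommutative analogue of the product of two spaces. It is natural to ask which quantum projective planes are built in this way from $\K[x,y]$ and $\K[z]$. A quantum $\PP^2$ has a point scheme $E\subseteq\PP^2$ with an automorphism $\sigma$, and Itaba and Matsuno \cite{IM} sort these algebras into types according to the pair $(E,\sigma)$. In that language, Conner and Goetz answered the question as follows.

\begin{thm}[{\cite[Theorem 1.1]{CG2}}]
\label{main}
Let $\K$ be algebraically closed with ${\rm char}\,\K\neq2$, and let $T$ be an Artin-Schelter regular graded twisted tensor product of $\K[x,y]$ and $\K[z]$.
\begin{enumerate}
\item If $E$ is an elliptic curve, then $\sigma$ is multiplication by $-1$ for a suitable choice of origin. That is, $T$ has type $EC$, subtype $B$.
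\item Otherwise the type of $T$ is one of
$$P_1,\ P_2,\ S_1,\ S_1',\ S_2,\ S_2',\ T_1,\ T',\ WL_1,\ WL_2,\ WL_3,\ TL_1,\ TL_2,\ TL_4,\ NC_2.$$
\end{enumerate}
Every type in {\rm (1)} and {\rm (2)} occurs for some such $T$.
\end{thm}

The proof in \cite{CG2} starts from the classification of all quadratic twisted tensor products in \cite{CG1}, and from the regularity criteria proved there. That classification has an elliptic family, seven reducible cases and six Ore cases, with up to ten parameters. The cases are then simplified one at a time. We know of no other proof.

We impose regularity first, and at the outset we keep only one feature of a twisted tensor product, the relation $xy=yx$. Comparing two $2\times2$ determinants then does most of the work. For $\gamma\in\K$ and $\eps\in\{0,1\}$, put
\begin{align*}
B(\gamma)&=\K\la x,y,z\ra/\la xy-yx,\ zy+yz-x^2-\gamma y^2,\ z^2-y^2\ra,\\
C(\eps)&=\K\la x,y,z\ra/\la xy-yx,\ zy+yz,\ z^2-x^2-\eps y^2\ra .
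\end{align*}

\begin{thm}[Theorem \ref{reduction}, Theorem \ref{BC}]
\label{criterion}
For a quantum $\PP^2$, $T$, over a field $\K$ as above, the following are equivalent.
\begin{enumerate}
\item $T$ is a graded twisted tensor product of $\K[x,y]$ and $\K[z]$.
\item Two linearly independent elements of $T_1$ commute.
\item $T$ is isomorphic to a graded Ore extension of $\K[x,y]$, to some $B(\gamma)$, or to some $C(\eps)$.
\end{enumerate}
\end{thm}

Theorem \ref{main} follows by reading off the point schemes of the algebras in (3). We use no result of \cite{CG1} or \cite{CG2}, and we use \cite{IM} only for the names of the types. The paper \cite{CG2} also treats non-regular products, isomorphisms within each family, and Sklyanin algebras. These are not part of Theorem \ref{main}, and we do not revisit them.

The algebras themselves are all in \cite{CG2}: $B(\gamma)$ is called $T(\gamma,-1)$ there, and $C(0)$, $C(1)$ are isomorphic to $U$, $U'$. Several devices come from that paper as well. Conner and Goetz compare the two determinants within their reducible family, and they change variables to turn the algebras of that family with $y$ central into Ore extensions. They simplify Ore extensions by translating $z$ and factoring a binary form, and they obtain $\sigma=-1$ from collinear points. Our contribution is the direct reduction in Theorem \ref{reduction}, which replaces the classification of twisting maps. We have not seen the equivalence of (1) and (2) in Theorem \ref{criterion} stated before.

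Section \ref{prelim} collects the standard facts we need. Section \ref{sec:reduction} contains the reduction to three families. Section \ref{sec:BC} treats $B(\gamma)$ and $C(\eps)$. Section \ref{sec:Ore} treats Ore extensions and ends with the proofs of Theorems \ref{main} and \ref{criterion}.

\section{Preliminaries}
\label{prelim}

Throughout, $\K$ is algebraically closed and ${\rm char}\,\K\neq2$. Graded algebras are connected and finitely generated in degree $1$, and isomorphisms preserve degree. We write $A=\K[x,y]$ and $U=A_1$.

\subsection{Graded twisted tensor products}

A graded algebra $T$ is a \emph{graded twisted tensor product} of $\K[x,y]$ and $\K[z]$ if there are $x,y,z\in T_1$ such that $xy=yx$ and the monomials $x^iy^jz^k$ form a basis of $T$. Its Hilbert series is then $(1-t)^{-3}$.

A graded algebra $T$ is \emph{Artin-Schelter (AS) regular} of dimension $d$ if it has global dimension $d<\infty$ and finite Gelfand-Kirillov dimension, and ${\rm Ext}^*_T(\K,T)$ is one-dimensional and concentrated in cohomological degree $d$. A \emph{quantum $\PP^2$} is a quadratic AS-regular algebra of dimension $3$. It has three generators and three relations \cite[Theorem 1.5]{AS}.

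In \cite{CG2} the products are taken to be quadratic. For regular algebras this is automatic, by the usual symmetry argument.

\begin{lemma}
\label{quadratic}
An AS-regular algebra $T$ with Hilbert series $(1-t)^{-3}$ is a quantum $\PP^2$.
\end{lemma}

\begin{proof}
Let $0\to F_d\to\dots\to F_0$ be the minimal free resolution of $\K$. Its terms are finitely generated, and its dual is the minimal resolution of a shift of $\K$ on the other side \cite[Proposition 3.1]{SZ}. So $F_d=T(-n)$ for some $n$, and the generators of $F_i$ have degrees between $i$ and $n-d+i$. The leading term of $(1-t)^3$ is therefore $(-1)^dt^n$. Hence $n=3$ and $d\in\{1,3\}$. Since $F_1$ has rank $3$, we have $d=3$, and $F_2$ is generated in degree $2$.
\end{proof}

\subsection{Noncommutative projective geometry}

Let $T=\K\la x,y,z\ra/\la R\ra$, where $R$ is a three-dimensional space of quadratic relations with basis $f_0,f_1,f_2$. Define matrices $M$ and $N$ of linear forms by
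$$(f_0,f_1,f_2)^{\rm t}=M\,(x,y,z)^{\rm t},\qquad (f_0,f_1,f_2)=(x,y,z)\,N.$$
Viewed as bilinear forms, the relations cut out a subscheme $\Gamma\subseteq\PP^2\times\PP^2$. The algebra is \emph{standard} if
$$xg_0+yg_1+zg_2=g_0'x+g_1'y+g_2'z$$
in the free algebra for two bases $\{g_i\}$ and $\{g_i'\}$ of $R$. We use the following published results.

\begin{thm}
\label{ATV}
\
\begin{enumerate}
\item {\rm \cite[Theorem 1]{ATV1}} The algebra $T$ is a quantum $\PP^2$ if and only if it is standard and $M$ has rank at least $2$ at every point of $\PP^2$.
\item {\rm \cite{ATV1}, \cite[Theorem 3.9]{ATV2}} In that case $T$ is a domain with Hilbert series $(1-t)^{-3}$. Moreover $N$ has rank at least $2$ everywhere, $\det N$ is a nonzero scalar multiple of $\det M$, and $\Gamma$ is the graph of an automorphism $\sigma$ of the point scheme $E=\mathcal Z(\det M)$.
\item {\rm \cite[Proposition 2]{AST}} A graded Ore extension of an AS-regular algebra, by an automorphism and a skew derivation, is AS-regular.
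\end{enumerate}
\end{thm}

The types we need are as follows \cite[Sections 2.3 and 3]{IM}.
\begin{itemize}
\item $P_1$, $P_2$: $E=\PP^2$, and $\sigma$ is diagonalizable, respectively has exactly two Jordan blocks.
\item $S_1$, $S_2$: $E$ is a triangle, and $\sigma$ preserves each side, respectively swaps two sides.
\item $S_1'$, $S_2'$: $E$ consists of a smooth conic and a secant line, each preserved by $\sigma$. Their two common points are fixed, respectively swapped.
\item $T_1$: $E$ consists of three concurrent lines, each preserved by $\sigma$.
\item $T'$: $E$ consists of a smooth conic and a tangent line, each preserved by $\sigma$.
\item $NC_2$: $E$ is a nodal cubic, and $\sigma$ swaps the two branches at the node.
\item $EC$: $E$ is a smooth cubic.
\end{itemize}
When $E$ is not reduced, the types are specified by presentations:
$$
\begin{array}{llll}
WL_1,\,WL_2: & \alpha xy-yx, & \alpha xz-\gamma yx-zx, & zy-yz+(1+\gamma)y^2;\\
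WL_3: & xy-yx, & xz-x^2-\gamma yx-zx, & zy-yz+xy+(1+\gamma)y^2;\\
TL_1: & xy-\alpha yx, & xz-\alpha^{-1}zx, & \alpha^{-1}zy-\alpha yz+x^2;\\
TL_2: & xy-yx-\beta x^2, & xz-zx-yx, & zy-yz-\beta xz+x^2+y^2;\\
TL_4: & xy-yx, & xz-zx-x^2, & zy-yz+xy+x^2.
\end{array}
$$
Here $\alpha\neq0$, and the first line gives $WL_1$ if $\alpha\neq1$ and $WL_2$ if $\alpha=1$.\footnote{The arXiv version of \cite{IM} prints the first relation of $TL_4$ as $xy+yx$. We read it as $xy-yx$, in agreement with \cite[Section 5.3]{CG2}.} As in \cite{CG2}, we use these names in positive characteristic too.

\section{Reduction to three families}
\label{sec:reduction}

In this section $T$ is a quantum $\PP^2$ with generators $x,y,z$ such that $xy=yx$. We prove the following result.

\begin{thm}
\label{reduction}
The algebra $T$ is isomorphic to a graded Ore extension of $A$ by an automorphism and a skew derivation, to some $B(\gamma)$, or to some $C(\eps)$.
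\end{thm}

Take $f_0=xy-yx$. We always compute with the other relations modulo $f_0$, so they have the form
$$f_i=\alpha_iz^2+zu_i+v_iz+q_i\qquad(\alpha_i\in\K,\quad u_i,v_i\in U,\quad q_i\in A_2,\quad i=1,2).$$
The first row of $M$ is $(-y,x,0)$ and the first column of $N$ is $(y,-x,0)^{\rm t}$. Expanding along them gives, in the commutative polynomial ring,
\begin{equation}
\label{dets}
\det M=\pm\begin{vmatrix}zu_1+q_1&\alpha_1z+v_1\\ zu_2+q_2&\alpha_2z+v_2\end{vmatrix},\qquad
\det N=\pm\begin{vmatrix}zv_1+q_1&\alpha_1z+u_1\\ zv_2+q_2&\alpha_2z+u_2\end{vmatrix}.
\end{equation}
Let $o=[0:0:1]$. Since $M$ and $N$ have rank at least $2$ at $o$,
\begin{equation}
\label{indep}
\{\alpha_iz+u_i\}_{i=1,2}\ \text{ and }\ \{\alpha_iz+v_i\}_{i=1,2}\ \text{ are linearly independent pairs.}
\end{equation}

\begin{lemma}
\label{noz2}
If $z^2$ occurs in no relation, then $T$ is a graded Ore extension of $A$ by an automorphism and a skew derivation.
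\end{lemma}

\begin{proof}
By \eqref{indep}, the relations other than $f_0$ can be written
\begin{equation}
\label{ore}
zu-\nu(u)z+\delta(u)\qquad(u\in U),
\end{equation}
with $\nu\in GL(U)$ and $\delta:U\to A_2$ linear. Thus $zA\subseteq Az+A$, and the monomials $x^iy^jz^k$ span $T$. They form a basis because the Hilbert series is $(1-t)^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Lemma \ref{noz2} we may assume $\alpha_1=0$ and $\alpha_2=1$. Then $u_1\neq0$ by \eqref{indep}, and we choose the basis of $U$ so that $u_1=y$. Taking $z+u_2$ as the new $z$, the relations become
$$f=zy+uz-q,\qquad g=z^2+vz-r\qquad(u,v\in U,\quad q,r\in A_2).$$
Up to sign, the determinants \eqref{dets} are
\begin{equation}
\label{twocubics}
yz^2+(yv-q)z+(ru-qv)\qquad\text{and}\qquad uz^2-(yv+q)z+ry.
\end{equation}
The second is $c$ times the first for some $c\in\K^*$. The coefficients of $z^2$ and $z$ give
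\begin{equation}
\label{key}
u=cy,\qquad (c-1)\,q=(c+1)\,yv.
\end{equation}

\smallskip
\noindent\textbf{Case 1: $c=-1$.}
Then $q=0$ and $f=zy-yz$, so $y$ is central. The commutative image of $g$ vanishes at some point of the line $y=0$. Change $x$ and $z$, keeping $y$, so that this point is $o$. Now $z^2$ does not occur in $g$, and the other two relations are still commutators with $y$. Lemma \ref{noz2} applies.

\smallskip
\noindent\textbf{Case 2: $c\neq-1$ and $y$ divides $q$.}
Write $q=(1+c)y\ell$ and take $z-\ell$ as the new $z$. Then
$$f=zy+cyz,\qquad g=z^2+g_1-r,$$
with $g_1\in zU+Uz$ and a new $r\in A_2$. Moving $y$ across $g$ gives $0=gy=y(c^2z^2-cg_1-r)$ in $T$. As $T$ is a domain, $c^2z^2-cg_1-r$ is a relation. Subtracting it from $c^2g$ leaves the relation
$$c(1+c)\,g_1+(1-c^2)\,r.$$
This does not involve $z^2$, so it is a multiple of $f$. Hence $g_1\in\K f$ and $(1-c^2)r=0$, and we may take $g=z^2-r$.

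If $y$ divided $r$, then $T/\la y\ra=\K\la x,z\ra/\la z^2\ra$ would have exponential growth. So $y\nmid r$. In particular $r\neq0$, which forces $c=1$. Completing the square and rescaling $x$ and $y$ gives $r=x^2+\eps y^2$. Thus $T\cong C(\eps)$.

\smallskip
\noindent\textbf{Case 3: $y$ does not divide $q$.}
Now \eqref{key} forces $c=1$ and $v=0$, so
$$zy+yz=q,\qquad z^2=r$$
in $T$. The elements $y^2$, $q$ and $r$ are central, because
$$[z,y^2]=[q,y]=0,\qquad [z,q]=[z^2,y]=[r,y]=0,\qquad [z,r]=[z,z^2]=0.$$

We claim that they are linearly dependent. If not, all of $A_2$ is central. Put $W=A_3+A_2z\subseteq T_3$. A word of length $3$ in $x,y,z$ lies in $W$ if it contains $z^2$ or two adjacent letters from $\{x,y\}$. Any other word containing $y$ is brought to that form, modulo $W$ and up to sign, by one application of $zy+yz=q$. Only $xzx$ and $zxz$ remain. So $\dim T_3\le4+3+2=9$, whereas $\dim T_3=10$. This proves the claim.

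Since $y\nmid q$, it follows that $r=aq+by^2$ for some $a,b\in\K$. Taking $z-ay$ as the new $z$, we get
$$zy+yz=q-2ay^2,\qquad z^2=(a^2+b)y^2.$$
As $T$ is a domain, $a^2+b\neq0$. Rescale $y$ so that $z^2=y^2$, and complete the square in $x$ so that $zy+yz=x^2+\gamma y^2$. Thus $T\cong B(\gamma)$.
\end{proof}

\section{Elliptic-type and reducible-type twisted tensor products}
\label{sec:BC}

In the terminology of \cite{CG1}, $B(\gamma)$ is of elliptic type and $C(\eps)$ is of reducible type. We treat them together. Both have relations
$$f_0=xy-yx,\qquad f=zy+yz-q,\qquad g=z^2-r,$$
where $(q,r)=(x^2+\gamma y^2,\,y^2)$ for $B(\gamma)$ and $(q,r)=(0,\,x^2+\eps y^2)$ for $C(\eps)$.

\begin{table}[h]
\caption{Types of $B(\gamma)$ and $C(\eps)$}
\label{BCtable}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Algebra & Equation of $E$ & Condition & Type\\
\hline
$B(\gamma)$ & $x^2z=y(y^2-\gamma yz+z^2)$ & $\gamma\neq\pm2$ & $EC$, subtype $B$\\
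 & & $\gamma=\pm2$ & $NC_2$\\
\hline
$C(\eps)$ & $y(x^2+\eps y^2+z^2)=0$ & $\eps=0$ & $S_2$\\
 & & $\eps=1$ & $S_2'$\\
\hline
\end{tabular}
\end{table}

\begin{thm}
\label{BC}
Each of $B(\gamma)$ and $C(\eps)$ is a quantum $\PP^2$ and a graded twisted tensor product of $\K[x,y]$ and $\K[x+z]$. The types are given in Table \ref{BCtable}.
\end{thm}

\begin{proof}
Let $T$ be one of these algebras.

\smallskip
\noindent\emph{Regularity.} The following identities in the free algebra show that $T$ is standard:
\begin{align*}
xf_0-yf+zg&=-f_0x-fy+gz&&\text{for }B(\gamma),\\
-xf_0+yg+zf&=f_0x+gy+fz&&\text{for }C(\eps).
\end{align*}
The matrix $M$ is, respectively,
$$\begin{bmatrix}-y&x&0\\-x&z-\gamma y&y\\0&-y&z\end{bmatrix},\qquad
\begin{bmatrix}-y&x&0\\0&z&y\\-x&-\eps y&z\end{bmatrix}.$$
In each matrix, $\pm x^2$ and $\pm y^2$ are among the $2\times2$ minors, and the rank at $o$ is $2$. By Theorem \ref{ATV}(1), $T$ is a quantum $\PP^2$.

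\smallskip
\noindent\emph{The twisted tensor product.} Put $w=x+z$, and consider the right module $T/UT$. Suppose an element $m$ of it satisfies $mU=0$. Then $mT_1$ is spanned by $m'=mw=mz$, and
$$m'y=m(q-yz)=0,\qquad m'z=mr=0.$$
So $m'T_1$ is spanned by $m''=m'w=m'x$. We have $m''y=m'yx=0$. Also $m''x=m'x^2=0$, since one of the relations expresses $x^2$ through words beginning with $y$ or $z$. Thus $m''U=0$, and the argument repeats.

Starting from the class of $1$, we obtain $T_n=\K w^n+UT_{n-1}$ for all $n\ge1$. By induction the monomials $x^iy^jw^k$ span $T$, and the Hilbert series shows that they form a basis.

\smallskip
\noindent\emph{The types.} By \eqref{twocubics}, $E$ has the equation
$$yz^2-qz+yr=0.$$
Where $y\neq0$, the relations $f_0$ and $f$ give $\sigma([x:y:z])=[x:y:q/y-z]$. So $\sigma$ exchanges the two roots of this quadratic in $z$.

For $C(\eps)$, the map $\sigma$ acts on the conic $x^2+\eps y^2+z^2=0$ by $z\mapsto-z$. If $\eps=0$, it swaps the two lines forming the conic, and the type is $S_2$. If $\eps=1$, it swaps the two points $[1:0:\pm\sqrt{-1}]$ where the conic meets $y=0$, and the type is $S_2'$.

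For $B(\gamma)$, the curve $E$ is the Weierstrass cubic with affine equation $x^2=y(y^2-\gamma y+1)$. It is smooth if $\gamma\neq\pm2$, and has a node at $[0:1:\pm1]$ if $\gamma=\pm2$. For $P\in E$ with $y\neq0$, the line through $o$ and $P$ cuts out the divisor $o+P+\sigma(P)$.

In the smooth case, $O=[\sqrt{2-\gamma}:1:1]$ is a fixed point of $\sigma$, so $P+\sigma(P)$ is linearly equivalent to $2O$. With origin $O$ this says that $\sigma(P)=-P$. This holds on a dense set, hence on all of $E$.

In the nodal case, projection from $o$ is a double cover of $\PP^1$ by the normalization of $E$, and $\sigma$ lifts to the covering involution. The two points over the node form one fibre, so they are swapped. The type is $NC_2$.
\end{proof}

\begin{rmk}
Type $NC_2$ can also be recognized by its presentation in \cite[Theorem 3.1]{IM}, with relations $XZ-2YX+ZY$, $ZX-2XY+YZ$ and $X^2+Y^2$. In that algebra the generators
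$$x=4\sqrt{-1}\,(X-Y),\qquad y=X+Y+Z,\qquad z=3X+3Y-Z$$
satisfy the relations of $B(-2)$. Replacing $x$ by $\sqrt{-1}\,x$ and $z$ by $-z$ gives $B(2)$.
\end{rmk}

\section{Ore-type twisted tensor products}
\label{sec:Ore}

In this section $T$ is a graded Ore extension of $A$ with relations $f_0$ and \eqref{ore}, where $\nu$ is invertible. It is a twisted tensor product by construction, and it is a quantum $\PP^2$ by Theorem \ref{ATV}(3) and Lemma \ref{quadratic}. By \eqref{dets}, its point scheme is defined by
$$F=(zx+\delta(x))\,\nu(y)-(zy+\delta(y))\,\nu(x).$$

\begin{table}[h]
\caption{Ore extensions of $\K[x,y]$, with $d,e\in\K^*$, $\gamma\in\K$ and $\ell\in U$}
\label{Oretable}
\renewcommand{\arraystretch}{1.2}
\setlength\tabcolsep{4pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Row & $\nu(x),\ \nu(y)$ & $\delta(x),\ \delta(y)$ & $\pm F$ & Condition & Type\\
\hline
1 & $dx,\ ey$ & $0,\ 0$ & $(e-d)xyz$ & $d=e$ & $P_1$\\
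 & & & & $d\neq e$ & $S_1$\\
\hline
2 & $d(x-y),\ dy$ & $0,\ 0$ & $dy^2z$ & $d\neq1$ & $WL_1$\\
 & & & & $d=1$ & $WL_2$\\
\hline
3 & $dx,\ y$ & $y^2,\ 0$ & $y(y^2+(1-d)xz)$ & $d\neq1$ & $S_1'$\\
\hline
4 & $x-y,\ y$ & $x^2,\ 0$ & $y(x^2+yz)$ & & $T'$\\
\hline
5 & $x,\ y$ & $xy,\ y^2$ & $0$ & & $P_2$\\
\hline
6 & $x,\ y$ & $\ell x,\ \ell y+y(x-y)$ & $xy(x-y)$ & & $T_1$\\
\hline
7 & $x,\ y$ & $\ell x,\ \ell y+y^2$ & $xy^2$ & $\ell=\gamma y$ & $WL_2$\\
 & & & & $\ell=x+\gamma y$ & $WL_3$\\
\hline
8 & $x,\ y$ & $\ell x,\ \ell y+x^2$ & $x^3$ & $\ell=0$ & $TL_1$\\
 & & & & $\ell=y$ & $TL_2$\\
 & & & & $\ell=x$ & $TL_4$\\
\hline
\end{tabular}
\end{table}

\begin{thm}
\label{Ore}
After a change of generators, $T$ appears in Table \ref{Oretable}. Conversely, every entry of the table defines an Ore extension of $A$, and it has the stated type.
\end{thm}

\begin{proof}
Put $\theta=\nu-1$ on $U$. Moving $z$ across both sides of $xy=yx$ gives
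\begin{equation}
\label{compat}
\theta(x)\,\delta(y)=\theta(y)\,\delta(x).
\end{equation}
Conversely, \eqref{compat} is the condition for $\delta$ to extend to a $\nu$-derivation of $A$. It holds in every row of the table, so every row defines an Ore extension.

Besides changing the basis of $U$, we may rescale $z$, which rescales $\delta$. We may also replace $z$ by $z+\ell$ with $\ell\in U$, which adds $\theta(u)\ell$ to $\delta(u)$.

\smallskip
\noindent\emph{$\theta$ has rank $2$.} Then $\theta(x)$ and $\theta(y)$ are coprime, so \eqref{compat} gives $\delta(u)=\theta(u)\ell$ for some $\ell\in U$. Translating $z$ makes $\delta=0$, and the Jordan form of $\nu$ gives row 1 or 2.

\smallskip
\noindent\emph{$\theta$ has rank $1$.} Let $y$ span its kernel. Then $\delta(y)=0$ by \eqref{compat}, and $\delta(x)$ matters only modulo $\theta(x)U$ and up to a scalar. Choose $x$ so that either $\nu(x)=dx$ with $d\neq1$, or $\nu(x)=x-y$. In the first case $\delta(x)$ reduces to $0$ or $y^2$, giving row 1 or 3. In the second it reduces to $0$ or $x^2$, giving row 2 or 4.

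\smallskip
\noindent\emph{$\theta=0$.} Now $F=y\delta(x)-x\delta(y)$ is a binary cubic. A change of basis of $U$ and a rescaling of $z$ bring it to the form $-xh$, where $h$ is one of $0$, $y(x-y)$, $y^2$, $x^2$. Then $y\delta(x)=x(\delta(y)-h)$, so
$$\delta(x)=\ell x,\qquad\delta(y)=\ell y+h\qquad\text{for some }\ell\in U.$$
\begin{itemize}
\item If $h=0$, then either $\ell=0$ (row 1) or we may take $y=\ell$ (row 5).
\item If $h=y(x-y)$, we are in row 6.
\item If $h=y^2$, rescaling $x$ makes the coefficient of $x$ in $\ell$ equal to $0$ or $1$ (row 7).
\item If $h=x^2$, the displayed formulas keep their shape in every basis $\lambda x,\ \lambda^2y+\mu x$ with $\lambda\neq0$. So we may assume that $\ell$ is $0$, $y$ or $x$ (row 8).
\end{itemize}

It remains to check the types. In row 1 with $d=e$, we have $\sigma([x:y:z])=[dx:dy:z]$. In row 5 we have $\sigma([x:y:z])=[x:y:z+y]$. These give $P_1$ and $P_2$.

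Suppose $F$ is nonzero and squarefree. The relations \eqref{ore} show that $\sigma(o)=o$, and $f_0$ shows that $o$, $P$ and $\sigma(P)$ are always collinear. So $\sigma$ preserves every component of $E$ that is a line through $o$. Since $F$ has degree at most $1$ in $z$, there is at most one other component, and it is preserved too. In row 3 one of the two common points of the components is $o$, so both are fixed. The types $S_1$, $S_1'$, $T'$ and $T_1$ can now be read from $F$.

Finally, rows 7 and 8 are presentations listed in Section \ref{prelim}, with $\alpha=1$ and $\beta=0$. Row 2 becomes the first presentation listed there, with $\alpha=d^{-1}$ and $\gamma=-1$, when $x$ and $z$ are interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The implication $(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ is Theorem \ref{reduction}. The implication $(3)\Rightarrow(1)$ holds by definition for Ore extensions, and by Theorem \ref{BC} for $B(\gamma)$ and $C(\eps)$.
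\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{quadratic}, $T$ is a quantum $\PP^2$. By Theorems \ref{reduction} and \ref{Ore}, it is isomorphic to an algebra in Table \ref{BCtable} or Table \ref{Oretable}. Conversely, by Theorems \ref{BC} and \ref{Ore}, every algebra in these tables is an AS-regular graded twisted tensor product of $\K[x,y]$ and $\K[z]$ of the stated type. The types in the two tables are exactly those listed in the theorem. The only algebras there with a smooth cubic as point scheme are the $B(\gamma)$ with $\gamma\neq\pm2$, and for these $\sigma=-1$.
\end{proof}

\end{document}
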